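# Spectral density of random graphs with constrained degrees and triangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spectral density is determined for sparse random graphs in which the generalised degrees and the number of triangles through each vertex are prescribed. No arrangement of the triangles is assumed. For an explicit class of bounded constraints we prove that they assemble into a finite family of motifs, whose frequencies maximise an entropy. This leads to exact consistency equations for the density. Without the triangle constraints we obtain a proof of the known replica equations, together with a rule for selecting their solution. The rule is needed: we exhibit an ensemble whose spectral density jumps at a first-order transition.

## 1. Introduction

The spectral density of a large sparse random graph is well understood when the graph is locally a tree. It is given by a distributional equation, which can be derived by the cavity or replica method [1, 2] and proved by local weak convergence [3]. Rogers, Pérez Vicente, Takeda and Pérez Castillo [4] treated the ensemble of [5], in which the numbers of walks of lengths $1,\dots,L$ leaving each vertex are prescribed. Their replica calculation gives the density in terms of a solution of certain saddle-point equations, without discussing the choice of solution. Their graphs have almost no short loops, and they identified loops as the main open problem. The rigorous counting theory of Bordenave and Caputo [6] is likewise confined to tree-like limits.

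Later work on loops has followed two lines. In the first, triangles or other motifs are planted at random [7, 8, 9], and the spectrum is found by a cavity calculation on the tree of motifs [10, 11, 12]. The arrangement of the loops is then an input.

In the second, one constrains only the number of loops and asks what a typical graph looks like. Such ensembles have been solved for degree two [13], and analysed non-rigorously for larger degrees [14, 15]. Van der Hoorn, Lippner and Mossel [16] proved that a regular graph with an extensive *total* number of triangles typically splits into isolated cliques and an almost triangle-free part. Prescribing the triangles at each vertex prevents this separation. As far as we know, the resulting ensemble has not been solved when triangles are free to overlap.

In this paper we add that constraint to the ensemble of [4]. We compute the entropy to order $N$, the local structure and the spectral density, with proofs. The main step is an extremal inequality that identifies the neighbourhood of almost every vertex. It implies that the edge-disjoint triangles of [7, 8, 12] are atypical, and that the triangles instead form cliques with small caps.

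We assume bounded degrees, and a feasibility condition on the distribution of the constraints. For $L=1$ and positive edge weights, the condition holds for all distributions with at most four triangles per vertex, provided the degrees are not too small. It also holds on an explicit open set of distributions with larger triangle numbers. It does not hold for every distribution.

Our use of a random vertex order in counting comes from [16], where it is applied to single edges. The configuration model with motifs is that of [9], and the resolvent recursion on a tree of motifs is that of [10, 11]. What is new is the proof that the constrained ensemble reduces to such a model, and the determination of its motifs and their frequencies.

Section 2 defines the ensemble. Section 3 derives its asymptotic statistics, and Section 4 its spectral density. Section 5 works out three examples, and Section 6 concludes.

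## 2. Ensemble definitions

Let $G$ be a simple graph on $\{1,\dots,N\}$ with connectivity matrix $C=(c_{uv})$. The generalised degrees and the triangle number of a vertex $v$ are
$$k^{(\ell)}_v(C)=\sum_u (C^\ell)_{vu}\quad(1\le\ell\le L),\qquad t_v(C)=\tfrac12(C^3)_{vv}.$$
The *link* $\mathrm{lk}(v)$ is the subgraph induced on the neighbours of $v$. It has $t_v$ edges.

Fix a finite set $\mathcal A$ of *types* $a=(\boldsymbol k_a,t_a)$. We allow the value $t_a=*$, meaning that triangles are unconstrained. Write $k_a=k_a^{(1)}$, $k^{(0)}_a=1$ and $D=\max_a k_a$. Given types $a_1,\dots,a_N$ with mean degree $c$, and a symmetric function $Q\ge0$ on pairs of types, the weight of a graph is
$$W_N(C)=\prod_{u<v}\Big[\tfrac cN Q(a_u,a_v)\,\delta_{c_{uv},1}+\big(1-\tfrac cN Q(a_u,a_v)\big)\delta_{c_{uv},0}\Big]\prod_v\delta_{\boldsymbol k_v(C),\boldsymbol k_{a_v}}\,\delta_{t_v(C),t_{a_v}}.\tag{1}$$
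The last factor is omitted when $t_{a_v}=*$. If this is so for all types, (1) is the ensemble of [4].

Graphs of positive weight are called *admissible*. They all have the same number of edges. Up to normalisation and a factor $e^{O(1)}$, the weight is therefore $Q(G)=\prod_{uv\in E(G)}Q(a_u,a_v)$. The bounded factor does not affect our estimates, and we write $Z_N=\sum Q(G)$ for the sum over admissible graphs. By induction on $\ell$, the degree constraints are equivalent to the local conditions
$$\sum_{u\sim v}k^{(\ell-1)}_{a_u}=k^{(\ell)}_{a_v},\qquad \ell=1,\dots,L.\tag{2}$$

We next define the structures that will turn out to dominate. Write
$$t=\binom s2+j,\qquad s\ge1,\quad 0\le j<s.$$
A graph with $t$ edges is *extremal* if, apart from isolated vertices, it is one of the following:

- the clique $K_s$, when $j=0$;
- $K_s$ with one further vertex joined to $j$ of its vertices, when $j\ge1$;
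- the disjoint union of $K_s$ and an edge, when $j=1$.

A vertex is *tight* if its link is extremal. For $t_a=*$ we set $s=1$, $j=0$, and call a vertex tight if it lies in no triangle.

A *capped clique* is a clique $K_m$, $m\ge2$, with zero or more *caps*. Each cap is a new vertex joined to between $2$ and $m-1$ vertices of the clique, called its base. Different bases are disjoint. A single edge is a capped clique, and so is the diamond, which is a triangle with one cap.

A *motif* $H$ is a capped clique with typed vertices, maximum degree at most $D$ and $Q(H)>0$, taken up to isomorphism. There are finitely many motifs. We write $|H|$ for the number of vertices. A *slot* $\sigma$ is an orbit of the type-preserving automorphism group $\operatorname{Aut}H$ on the vertices of a motif $H=H(\sigma)$. Its size is $|\sigma|$.

A *star* $\nu$ of type $a$ is a multiset of slots of type $a$, with multiplicities $\nu_\sigma$, having the following property. If one motif is taken for each of its slots and these are glued at one vertex, then that vertex is tight and satisfies (2) and its triangle constraint. We put $\nu!=\prod_\sigma\nu_\sigma!$.

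A *profile* $z=(x,y)$ consists of star densities $x_\nu\ge0$ and motif densities $y_H\ge0$ with
$$\sum_\nu\nu_\sigma x_\nu=n_\sigma,\qquad\text{where } n_\sigma:=|\sigma|\,y_{H(\sigma)}.\tag{3}$$
Profiles form a rational polyhedral cone $\mathcal K$. Let $\pi(z)_a$ be the total density of stars of type $a$, and let $\mathcal C=\pi(\mathcal K)$. Let $p^N$ be the empirical distribution of the types. We assume the following throughout.

**(A)** *$N$ runs through sizes for which an admissible graph exists, $p^N\to p\in\mathcal C$, and each $p^N$ lies in the smallest face of $\mathcal C$ containing $p$.*

The last requirement is automatic if $p$ is interior to $\mathcal C$ or if $p^N=p$. For the ensemble of [4], $p\in\mathcal C$ is also automatic, since any admissible graph gives a profile whose motifs are its edges. Section 3.4 makes (A) explicit for $L=1$.

On the compact polytope $\mathcal P=\{z\in\mathcal K:\pi(z)=p\}$ define the entropy
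$$S(z)=-\sum_\nu x_\nu\ln(x_\nu\,\nu!)+\sum_\sigma n_\sigma\ln n_\sigma-\sum_H y_H\ln\frac{y_H|\operatorname{Aut}H|}{Q(H)}.\tag{4}$$

Each $z\in\mathcal P$ defines a random rooted graph $T_z$, a tree of motifs. The root receives star $\nu$ with probability $x_\nu$, and a fresh motif is attached at each of its slots. Every new vertex, reached in slot $\sigma$, independently receives star $\nu$ with probability $\nu_\sigma x_\nu/n_\sigma$. Fresh motifs are attached at its remaining slots, and so on.

## 3. Asymptotic graph statistics

Put
$$f_t=\frac{s-1}2+\frac1{s+1}-\frac1{(j+1)(j+2)},\qquad f_*=0,\qquad w_N=\sum_v\Big(\frac{k_{a_v}}2-f_{t_{a_v}}\Big).\tag{5}$$

**Theorem 1.** *Assume (A).*

*(i) The total weight satisfies*
$$\ln Z_N=w_N(\ln N-1)+N\Big(\sum_ap_a\ln p_a+\max_{\mathcal P}S\Big)+o(N).$$

*(ii) With probability at least $1-e^{-N}$ for large $N$, all but $O(N/\ln N)$ vertices are tight.*

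*(iii) For every $R$ and $\delta>0$ there is $\kappa>0$ such that the following holds with probability at least $1-e^{-\kappa N}$ for large $N$. For some maximiser $z$ of $S$, the empirical distribution of the radius-$R$ balls of $G$ is within total variation distance $\delta$ of the law of the radius-$R$ ball of $T_z$.*

The term of order $N\ln N$ selects the links, the links determine the motifs, and the term of order $N$ fixes their frequencies. We take these steps in turn.

### 3.1. The cost of a link

The *rank* of a graph is its number of vertices minus its number of components. For a finite graph $F$, let $F_\xi$ be the subgraph induced by keeping each vertex independently with probability $\xi$. Define
$$f(F)=\int_0^1\mathbb E\,\operatorname{rank}(F_\xi)\,d\xi,\qquad w(G)=|E(G)|-\sum_v f(\mathrm{lk}(v)).$$
Note that $f$ is additive over disjoint unions.

**Lemma 1.** *For $b\le N$, the number of graphs $B$ on a given set of $b$ vertices with maximum degree at most $D$ and $w(B)\le\omega$ is at most $e^{O(b)}N^{\omega+1}$.*

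*Proof.* We may assume $0\le\omega\le Db/2$. Order the vertices by independent uniform times in $[0,1]$. For each vertex, count the components of the part of its link that precedes it, and let $\chi$ be the sum of these counts. Then $\mathbb E\chi=w(B)$.

By Markov's inequality, $\chi\le\omega+1$ with probability at least $1/(\omega+1)$. Some fixed order therefore has $\chi\le\omega+1$ for at least that fraction of the graphs.

Build these graphs by adding the vertices in that order. To describe the earlier neighbours of a new vertex, name one vertex in each component, in at most $N$ ways each. The others are reached from these along a bounded number of edges that are already present, which leaves $O(1)$ choices. This gives at most $e^{O(b)}N^{\omega+1}$ graphs. ∎

The next inequality is of Kruskal–Katona type.

**Lemma 2.** *If $F$ has $t$ edges, then $f(F)\ge f_t$, with equality exactly when $F$ is extremal.*

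*Proof.* Order the vertices $u_1,u_2,\dots$ by maximum cardinality search [17]: each next vertex has as many neighbours as possible among those already chosen. Let $b_i$ be the number of earlier neighbours of $u_i$. Then $b_1=0$, $b_{i+1}\le b_i+1$ and $\sum_i b_i=t$.

In any induced subgraph, join each vertex that has an earlier neighbour to one such neighbour. These edges form a forest, so their number is at most the rank. Hence
$$f(F)\ge\sum_i\int_0^1\xi\big(1-(1-\xi)^{b_i}\big)\,d\xi=\sum_i g(b_i),\qquad g(b)=\frac12-\frac1{(b+1)(b+2)}.\tag{6}$$
Equality holds exactly when the earlier neighbours of each vertex form a clique. Indeed, in that case adding a vertex raises the rank by at most one. Otherwise, a vertex and two non-adjacent earlier neighbours induce a subgraph of rank two whose forest has one edge.

Let $m_r=\#\{i:b_i\ge r\}$ for $r\ge1$. The $b_i$ take every value between zero and their maximum, so $m_r$ decreases strictly until it reaches zero. Moreover,
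$$\sum_rm_r=t,\qquad \sum_ig(b_i)=\sum_r\frac{2m_r}{r(r+1)(r+2)}.\tag{7}$$
Compare this with the multiset $\{1,\dots,s-1,j\}$, for which the corresponding sequence is $m^*_r=\max(0,\,s-r+\mathbf 1_{r\le j})$.

We claim that each partial sum of $m$ is at least that of $m^*$. If this first failed at index $q$, then $m_q\le m_q^*-1$. For $r>q$ it would follow that
$$m_r\le\max\big(0,\,m^*_q-1-(r-q)\big)\le m_r^*.$$
This would give $\sum_r m_r<t$, a contradiction.

The coefficients in (7) decrease strictly, so summation by parts gives
$$\sum_ig(b_i)\ge g(1)+\dots+g(s-1)+g(j)=f_t,$$
with equality only for $m=m^*$.

Suppose that $f(F)=f_t$ and $t>0$. The vertex with $b_i=s-1$ and its earlier neighbours form a $K_s$, and exactly $j$ edges remain. For $j\le1$ this already shows that $F$ is extremal.

For $j\ge2$, the number of cliques of size $j+1$ is $\sum_i\binom{b_i}{j}=\binom s{j+1}+1$. One of them is therefore not contained in the $K_s$. If it had two vertices outside the $K_s$, it would use at least $2j-1>j$ further edges. So it has exactly one, and $F$ is extremal.

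Conversely, order an extremal graph with its $K_s$ first. Then (6) is an equality and its right side is $f_t$. ∎

There are finitely many links on at most $D$ vertices. So there is $\gamma>0$ such that every admissible graph satisfies
$$w(G)\le w_N-\gamma\cdot\#\{\text{vertices that are not tight}\}.\tag{8}$$

### 3.2. From links to motifs

Partition the edges into *blocks*, the classes of the equivalence relation generated by lying in a common triangle. The link of a vertex is the disjoint union of its links in the blocks that contain it. Consequently, $w$ is additive over blocks.

**Lemma 3.** *If all vertices within distance two of an edge are tight, its block is a capped clique. Every capped clique $H$ has $w(H)=|H|-1$.*

*Proof.* An edge in no triangle is a block by itself. Call a maximal clique with at least three vertices a *facet*, and call two facets adjacent if they share an edge. Every other block is the union of a connected class of facets.

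The list of extremal graphs shows two things. A tight vertex lies in at most two facets. If these are adjacent, then the smaller one, or either one in case of a tie, has exactly one vertex outside the other.

Let $M$ and $M'$ be adjacent facets with $|M'|\le|M|$, whose common vertices are tight. Every edge of $M'$ then has an end in $M\cap M'$, and that end lies in no third facet. Thus $M'$ is adjacent only to $M$.

Start from a facet $M_0$ containing the given edge. If it is adjacent to a strictly larger facet, call that facet $M$; otherwise put $M=M_0$. No facet adjacent to $M$ is strictly larger than $M$. In the first case this is because such a facet would be the only neighbour of $M$, whereas $M_0$ is a neighbour. All vertices of $M_0$ and $M$ are within distance two of the edge.

The block therefore consists of $M$ and its neighbours, each of which adds one cap. The bases are disjoint because no vertex of $M$ lies in three facets. The caps are distinct because facets are maximal cliques.

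Finally, $f(K_m)=m/2-1+1/(m+1)$ gives $w(K_m)=m-1$. Adding a cap on a base of size $m'$ changes $w$ by $m'-m'g(m'-1)-f(K_{m'})=1$. ∎

### 3.3. General calculation

We now prove Theorem 1.

**Configurations.** Take $Y_H$ labelled copies of each motif $H$. Give each vertex $v$ a multiset $\nu_v$ of slots, regarded as distinguishable *stubs*, so that there are $|\sigma|Y_{H(\sigma)}$ stubs of each kind $\sigma$. A *configuration* is a choice, for each $\sigma$, of a bijection between these stubs and the positions in slot $\sigma$ of the copies. Identifying each position with the vertex owning its stub produces a multigraph.

A simple graph with these blocks and slots arises from exactly $\prod_v\nu_v!\,\prod_HY_H!\,|\operatorname{Aut}H|^{Y_H}$ configurations. Suppose that $X_\nu$ vertices carry star $\nu$, and let $N_a'$ be the sum of the $X_\nu$ of type $a$. Counting the assignments of stars and including the weights, we are led to
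$$\Omega(X,Y)=\frac{\prod_aN'_a!}{\prod_\nu X_\nu!\,(\nu!)^{X_\nu}}\;\frac{\prod_\sigma(|\sigma|Y_{H(\sigma)})!\;\prod_HQ(H)^{Y_H}}{\prod_HY_H!\,|\operatorname{Aut}H|^{Y_H}}.$$
With $z=(X,Y)/N$, Stirling's formula gives
$$\ln\Omega=(\ln N-1)\sum_H(|H|-1)Y_H+N\Big(\sum_a\pi(z)_a\ln\pi(z)_a+S(z)\Big)+O(\ln N).\tag{9}$$
This remains true when (3) holds only approximately, if (4) is read with $n_\sigma=|\sigma|y_{H(\sigma)}$.

**Lower bound.** We must first meet the constraints exactly. Let $\mathcal F$ be the face in (A), let $\mathcal K'=\mathcal K\cap\pi^{-1}(\mathcal F)$, and let $V$ be the linear span of $\mathcal K'$. The integer points of $V$ are mapped by $\pi$ onto a subgroup $\Lambda$ of finite index in the integer points of the span of $\mathcal F$.

For each class modulo $\Lambda$ that contains some vector $Np^N$, fix one admissible graph whose vector of type counts is in that class. For any $N$ we thus have a graph $G_0$ of bounded size, with type counts $h$, such that $Np^N-h\in\Lambda$.

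Since $p$ is in the relative interior of $\mathcal F$, the points of $\mathcal P$ in the relative interior of $\mathcal K'$ are dense in $\mathcal P$. Fix such a point $z$. The integer points of $V$ with image $Np^N-h$ form a translate of a fixed lattice spanning $V\cap\ker\pi$. One of them is therefore $(X,Y)=Nz+o(N)$. For large $N$ it lies in $\mathcal K'$, and each of its coordinates is either zero or of order $N$.

Consider the bipartite incidence multigraph between vertices and motif copies. Call a configuration *proper* if this has no cycle of length at most six. A proper configuration gives a simple graph whose blocks are the copies and whose vertices are tight and satisfy their constraints.

A fraction at least $N^{-O(1)}$ of the configurations is proper. To see this, note that there are $O(N^{2r})$ potential cycles of length $2r$, each of probability $O(N^{-2r})$. At least half of the configurations therefore have $O(1)$ short cycles.

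In such a configuration, pick an incidence on a short cycle. Pick a second incidence of the same slot that lies on no short cycle and is at distance more than six from the first. Exchanging their partners destroys a short cycle. It creates none, since a new one would require either a short path between the two incidences or a short cycle through the second. After $O(1)$ exchanges the configuration is proper, and each proper configuration is reached from at most $N^{O(1)}$ others.

Place $G_0$ on a fixed set of vertices and a proper configuration on the rest. The union is admissible. By Lemmas 2 and 3, $\sum_H(|H|-1)Y_H=w_N-O(1)$. Equation (9) and the continuity of $S$ now give the lower bound in (i).

**Upper bound.** In particular, $Z_N\ge N^{w_N}e^{-O(N)}$. By Lemma 1 and (8), the graphs with at least $m$ non-tight vertices have total weight at most $N^{w_N-\gamma m}e^{O(N)}$. Taking $m$ to be a large multiple of $N/\ln N$ proves (ii).

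For any remaining graph, let $B$ be the union of its blocks that are not capped cliques. Let $U$ be the set of vertices that lie in $B$ or are not tight. Lemma 3 and the degree bound give $|U|=O(N/\ln N)$.

Every vertex outside $U$ carries a star. Let $X$ count these stars, and let $Y$ count the blocks that are capped cliques. The vector $(X,Y)/N$ satisfies the equations defining $\mathcal P$ up to $o(1)$. By compactness it is within $o(1)$ of some $z\in\mathcal P$, uniformly over these graphs.

Fix $(X,Y)$. There are $e^{o(N)}$ choices for $U$ and for the multisets of slots at its vertices. Additivity of $w$ and (8) give
$$w(B)\le w_N-\sum_H(|H|-1)Y_H.$$
By Lemma 1, applied on $U$, the total weight of the possible graphs $B$ is at most $e^{o(N)}N^{w_N-\sum_H(|H|-1)Y_H}$. The stars outside $U$ and the configuration then contribute at most $\Omega(X,Y)$.

Also $\sum_H(|H|-1)Y_H=w(G)-w(B)=w_N-O(|U|)$. By (9), the graphs with the given $(X,Y)$ therefore have total weight at most
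$$\exp\Big\{w_N(\ln N-1)+N\Big(\sum_ap_a\ln p_a+S(z)\Big)+o(N)\Big\}.\tag{10}$$
There are polynomially many pairs $(X,Y)$, so (i) follows. It also follows that, for any $\eta>0$, the event $S(z)\le\max S-\eta$ has exponentially small probability.

**Local statistics.** Fix $U$, $B$ and all the multisets of slots, and choose the configuration uniformly. Explore its multigraph to depth $R$ from a uniform vertex, revealing one incidence at a time.

Along any sequence on which $(X,Y)/N$ converges to a profile $z$, each history of positive probability for $T_z$ has probability converging to that value. This is because it uses only slots with $n_\sigma>0$, for which meeting $U$ or an earlier vertex or copy has probability $o(1)$. The limiting probabilities sum to one. By compactness, the expected ball distribution is thus within $o(1)$ of that of $T_z$, uniformly. The same argument shows that the ball law of $T_z$ is continuous in $z$.

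Exchanging the partners of two stubs changes only $O(1)$ balls. Reveal the bijections one stub at a time and apply the Azuma–Hoeffding inequality, as is standard for configuration models [18]. The ball distribution then deviates from its mean by a fixed amount for only an exponentially small fraction of configurations. Restoring $B$ changes $o(N)$ balls.

The bound (10) was obtained by counting configurations. It therefore acquires a factor $e^{-\kappa'N}$, with $\kappa'>0$, when restricted to graphs whose ball distribution is farther than $\delta/2$ from that of $T_z$.

Finally, choose $\eta$ so that $S(z)>\max S-\eta$ puts the ball law of $T_z$ within $\delta/2$ of that of a maximiser. This proves (iii). ∎

### 3.4. Case $L=1$

When only degrees and triangles are constrained, both the hypothesis and the maximisation simplify.

**Proposition 4.** *Let $L=1$ and $p_a>0$ for all $a$.*

*(a) Suppose that $Q>0$, that admissible graphs exist, and that $k_a\ge s_a+2$ whenever $j_a=1$. Suppose also that*
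$$\sum_{a:\,t_a=\binom r2}p_a>\sum_{a:\,j_a\ge2}p_a\,\frac{(s_a-j_a)\mathbf 1_{s_a=r}+\mathbf 1_{j_a+1=r}}{j_a+1}\tag{11}$$
*for every $r$ for which the right side is non-zero. Then $p$ is interior to $\mathcal C$.*

*(b) If $p\in\mathcal C$ and no type has $j_a=1$, then $S$ has a unique maximiser.*

Condition (11) is empty if all triangle numbers belong to $\{0,1,2,3,4,6,7,10,11,\dots\}$, the set on which $j\le1$. In general it asks only that vertices with $t=\binom r2$ be sufficiently common.

*Proof.* (a) Place the vertices of a type with $j\ge2$ in bases of size $j+1$, each in a copy of $K_{s+1}$ with one cap. A copy needs $s-j$ further vertices with $t=\binom s2$, and one with $t=\binom{j+1}2$. Condition (11) says that enough are available.

Put every other vertex with $t\geq1$ in a $K_{s+1}$ of its own type, and also in a separate triangle of its own type if $j=1$. The degrees suffice: this is assumed for $j=1$, and otherwise an extremal link uses the fewest vertices possible for its number of edges. Fill the remaining degrees with edges between equal types. This defines a profile, so $p\in\mathcal C$. The conditions on $p$ are open, so $p$ is interior.

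(b) Define the *role* of a slot to be its type together with the isomorphism class of its link in the motif. When $j\ne1$, a star consists of edges and, if $t\ge1$, one slot carrying the connected extremal link. The multiplicity $\mu_r$ of each role $r$ is therefore fixed by the type. Any choice of slots with these roles is a star, and the total density $\bar n_r$ of each role is fixed by $p$.

List the slots of a random star of type $a$ role by role, in uniform order within each role. The entropy of this list is the entropy of the star plus $\mathbb E\ln(\prod_r\mu_r!/\nu!)$. It is at most the sum of the entropies of its entries, whose laws are $n_\sigma/\bar n_r$.

It follows that, for fixed $y$, the first two terms of (4) sum to at most a constant depending only on $p$. Equality holds exactly when the entries are independent, which is always achievable. The remaining term is strictly concave on the polytope $\{y\ge0:\sum_{\sigma\in r}|\sigma|y_{H(\sigma)}=\bar n_r\text{ for all }r\}$. ∎

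## 4. The spectral density of constrained graphs

Let $\rho_N$ be the empirical distribution of the eigenvalues of $C$. Let $\rho_z$ be the expected spectral measure of the adjacency operator of $T_z$ at its root. Both are supported in $[-D,D]$.

### 4.1. General calculation

We use the conventions of [4]. Put $\lambda_\varepsilon=\lambda-\mathrm i\varepsilon$, and consider diagonal entries of $(\mathrm i\lambda_\varepsilon-\mathrm iC)^{-1}$.

For a slot $\sigma$ with $n_\sigma>0$, choose a vertex $v$ of $H=H(\sigma)$ in that slot. Let $h_\sigma$ be the indicator vector of its neighbours in $H-v$, and let $\sigma(u)$ be the slot of a vertex $u$ of $H$. The consistency equations are the identities in distribution
$$\Gamma_\sigma\overset d=h_\sigma^{T}\Big(\operatorname{diag}\big(\Delta_{\sigma(u)}^{-1}\big)_{u\ne v}-\mathrm i\,C_{H-v}\Big)^{-1}h_\sigma,\qquad \Delta_\sigma\overset d=\Big(\mathrm i\lambda_\varepsilon+\sum_{\tau\in\nu-\sigma}\Gamma_\tau\Big)^{-1}.\tag{12}$$
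In the second equation $\nu$ is drawn with probability $\nu_\sigma x_\nu/n_\sigma$, and $\nu-\sigma$ is $\nu$ with one occurrence of $\sigma$ removed. All variables on each right side are independent copies.

**Theorem 2.** *For $z\in\mathcal P$ and $\varepsilon>0$, equations (12) have a unique solution with $\operatorname{Re}\Gamma_\sigma\ge0$. Iteration converges to it from any such initial laws, and*
$$\rho_z(\lambda)=\lim_{\varepsilon\to0^+}\frac1\pi\operatorname{Re}\sum_\nu x_\nu\,\mathbb E\Big(\mathrm i\lambda_\varepsilon+\sum_{\tau\in\nu}\Gamma_\tau\Big)^{-1}\tag{13}$$
*as a weak limit of measures.*

*Under (A), for every $\delta>0$ there is $\kappa>0$ such that, with probability at least $1-e^{-\kappa N}$ for large $N$, $\rho_N$ is within Wasserstein distance $\delta$ of $\rho_z$ for some maximiser $z$ of $S$. In particular, if the maximiser is unique, then $\rho_N\to\rho_z$ in probability and in mean.*

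*Proof.* The $r$-th moment of either measure is the mean number of closed walks of length $r$ from the root. It depends only on the radius-$r$ ball. The assertions about $\rho_N$ follow from Theorem 1(iii) and polynomial approximation on $[-D,D]$.

Cutting $T_z$ at a vertex leaves independent branches, one for each slot. Let $\Delta_\sigma$ be the diagonal resolvent entry at a vertex in slot $\sigma$ after the edges of that motif are removed. Eliminating the other vertices of a motif by a Schur complement gives the first equation in (12). Summing the contributions of the motifs at a vertex gives the second, and at the root it gives (13) by Stieltjes inversion.

For uniqueness, suppose that all inputs have $\operatorname{Re}\Gamma\ge0$. The matrix inverted in (12) then has Hermitian part at least $\varepsilon$. Hence the outputs have $\operatorname{Re}\Gamma\ge0$ and $|\Gamma|\le D/\varepsilon$.

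Further iteration, $R$ times, represents $\Delta_\sigma$ as the root entry of
$$(\zeta-\mathrm iC_R+\Xi_R)^{-1}\quad\text{at }\zeta=\mathrm i\lambda_\varepsilon.$$
Here $C_R$ is the connectivity matrix of the first $R$ generations of the branch. The diagonal matrix $\Xi_R$ is supported on the last generation, is bounded uniformly in $R$, and has non-negative real part.

With $\Xi_R$ held fixed, this entry is analytic for $\operatorname{Re}\zeta>0$ and bounded by $1/\operatorname{Re}\zeta$. For large $|\zeta|$, its Neumann series shows that it converges as $R\to\infty$ to the entry for the infinite branch, whatever the $\Xi_R$. Vitali's theorem extends this convergence to $\zeta=\mathrm i\lambda_\varepsilon$. The iterates therefore converge to the solution already found. ∎

### 4.2. Unconstrained triangles

If $t_a=*$ for all $a$, only edges occur as motifs. A slot is an ordered pair $(\boldsymbol k,\boldsymbol q)$, giving the type of a vertex and that of its neighbour. The first equation in (12) then says that $\Gamma_{(\boldsymbol k,\boldsymbol q)}$ has the law of $\Delta_{(\boldsymbol q,\boldsymbol k)}$, and the second becomes the consistency equation of [4].

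The entropy reduces to
$$S=-\sum_\nu x_\nu\ln(x_\nu\nu!)+\frac12\sum_{\boldsymbol k,\boldsymbol q}n(\boldsymbol k,\boldsymbol q)\ln\big[n(\boldsymbol k,\boldsymbol q)\,Q(\boldsymbol k,\boldsymbol q)\big].\tag{14}$$
Introduce multipliers $\ln\psi(\boldsymbol k,\boldsymbol q)$ for (3). At an interior stationary point, $x_\nu$ is proportional to $\prod_{\sigma}\psi(\sigma)^{\nu_\sigma}/\nu!$ within each type. Let $\mathcal Z_{\boldsymbol k}$ be the sum of these products over the stars of type $\boldsymbol k$. With $\phi=n/\psi$ and a suitable scaling of $\psi$, stationarity reads
$$\psi(\boldsymbol k,\boldsymbol q)=Q(\boldsymbol k,\boldsymbol q)\,\phi(\boldsymbol q,\boldsymbol k),\qquad\phi(\boldsymbol k,\boldsymbol q)=p_{\boldsymbol k}\frac{\partial\ln\mathcal Z_{\boldsymbol k}}{\partial\psi(\boldsymbol k,\boldsymbol q)}.\tag{15}$$
These are the saddle-point equations of [4], up to a factor $\sqrt c$ in $\phi$ and $\psi$.

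Theorem 2 thus proves the result of [4] under (A), provided that a global maximiser of (14) is used. For $L=1$ that maximiser is unique, by Proposition 4. Section 5.3 shows that for $L\ge2$ the proviso is essential.

## 5. Examples

### 5.1. Case $L=1$. Cliques

Take the uniform distribution on $d$-regular graphs in which every vertex lies in $t=\binom s2$ triangles, with $2\le s\le d$. There is only one star, consisting of a clique $K_{s+1}$ and $d-s$ edges. Almost every vertex therefore lies in exactly one such clique. Communities appear although none were imposed.

The limit graph is deterministic, and (12) becomes
$$\Gamma=\frac{s}{\mathrm i\lambda_\varepsilon+(d-s)\Delta-\mathrm i(s-1)},\qquad\Delta=\frac1{\mathrm i\lambda_\varepsilon+\Gamma+(d-s-1)\Delta}.$$
The equation for $\Delta$ is not needed when $d=s$. The density is
$$\rho(\lambda)=\lim_{\varepsilon\to0^+}\frac1\pi\operatorname{Re}\frac1{\mathrm i\lambda_\varepsilon+\Gamma+(d-s)\Delta}.$$

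Each 4-cycle contributes eight closed walks of length four, so the fourth moment is $d(2d-1)+s(s-1)(s-2)$. The model with edge-disjoint triangles [7, 8, 12] gives $d(2d-1)$ instead.

In that model the links are matchings, with $f=t/3$. By Lemma 1 and Theorem 1(i), such graphs make up a fraction at most $N^{-(t/3-f_t)N}e^{O(N)}$ of the ensemble. For $t=3$ this is $N^{-N/4}e^{O(N)}$.

### 5.2. Case $L=1$. Overlapping triangles

Now take $d$-regular graphs with $t=2$ and $d\ge4$. Two extremal links compete at the same order in $N\ln N$. A vertex either lies on the central edge of a diamond, or has two separate slots, each a diamond tip or a triangle corner.

Let $x\in[0,2/3]$ be the fraction of vertices of the first kind. The densities of diamonds, triangles and single edges are then $x/2$, $(2-3x)/3$ and $(d-4+x)/2$. As in Proposition 4(b), it is optimal for the two slots of a vertex of the second kind to be independent. Substitution in (4) gives, up to a constant,
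$$\begin{aligned}S(x)={}&(1-x)\ln[2(1-x)]-x\ln(d-3)+\tfrac12(d-4+x)\ln(d-4+x)\\&-\tfrac x2\ln(2x)-\tfrac13(2-3x)\ln[2(2-3x)].\end{aligned}$$
Its derivative is
$$S'(x)=\ln\frac{(2-3x)\sqrt{d-4+x}}{(d-3)(1-x)\sqrt{2x}}.$$
This decreases strictly, is positive near $x=0$, and tends to $-\infty$ at $x=2/3$. The maximiser is therefore the unique root in $(0,2/3)$ of
$$(2-3x)^2(d-4+x)=2(d-3)^2\,x\,(1-x)^2.$$
For $d=4$ it is $x=(4-\sqrt2)/7$.

Equations (12) and (13) with this profile give the spectral density. Its fourth moment is $d(2d-1)+4x$. Two triangles per vertex are thus already enough for the spectrum to differ from that of the planted model.

### 5.3. Case $L\ge2$. A discontinuous spectral density

We return to the ensemble of [4]. Take degrees $3$, $6$ and $12$ in proportions $8:6:1$, with $N$ a large multiple of $15$. Prescribe $k^{(\ell)}=6^{\ell-1}k$ for $\ell\le L$. Let $Q(6,6)=e^\beta$, and $Q=1$ otherwise.

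For every $L\ge2$, condition (2) says that the neighbours of each vertex have mean degree six. Equivalently, each vertex has twice as many neighbours of degree $3$ as of degree $12$. With rows and columns ordered as $3,6,12$, the possible slot densities are therefore
$$n=\frac45\begin{pmatrix}0&2&0\\2&0&1\\0&1&0\end{pmatrix}+\frac{4\theta}{15}\,\boldsymbol u\boldsymbol u^T,\qquad\boldsymbol u=(2,-3,1)^T,\quad0\le\theta\le1.$$
There is a single profile $z_0$ with $\theta=0$. In it, every edge joins a vertex of degree $6$ to one of another degree. Bipartite graphs of this kind exist for large $N$, so (A) holds.

**Proposition 5.** *There is a finite $\beta_c$ at which the limiting spectral density jumps. For $\beta<\beta_c$ it is $\rho_{z_0}$. For $\beta>\beta_c$, the tenth moment of $\rho_N$ exceeds that of $\rho_{z_0}$, with probability tending to one, by a positive amount independent of $\beta$. Nevertheless, $z_0$ comes from a solution of (15) for every $\beta$.*

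*Proof.* Write the entropy as $S_\beta=S_0+\frac65\beta\theta$, and let $\theta\to0$. The entries of $n$ that vanish at $\theta=0$ sum to $24\theta/5$. They contribute $-\frac{12}5\theta\ln(1/\theta)+O(\theta)$ to (14).

A star absent from $z_0$ uses at least three of these slots. Such stars thus have total density at most $8\theta/5$, and they raise the first term of (14) by at most $\frac85\theta\ln(1/\theta)+O(\theta)$. Hence
$$\frac{S_0(z)-S_0(z_0)}\theta\le-\frac45\ln\frac1\theta+O(1)\longrightarrow-\infty.$$

The left side therefore attains a finite maximum over profiles with $\theta>0$. Call this maximum $-\frac65\beta_c$, and let it be attained at a profile with $\theta=\theta_c>0$. For $\beta<\beta_c$, the unique maximiser of $S_\beta$ is $z_0$. For $\beta>\beta_c$, every profile satisfies $S_\beta(z)-S_\beta(z_0)\le\frac65(\beta-\beta_c)\theta$, with equality at the profile just chosen. So every maximiser has $\theta\ge\theta_c$.

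A closed walk of length ten in a tree covers a subtree with at most five edges. A non-injective homomorphism between trees has an image with fewer edges. The tenth moment of $\rho_z$ is consequently a fixed linear combination of homomorphism densities of trees with at most five edges, and the trees with five edges have positive coefficients.

All but one of these trees consist of paths issuing from one vertex. Their densities are averages of products of generalised degrees. These equal $6^{\ell-1}k$ for all $\ell\ge1$, so they do not depend on $z$.

The exception is the tree with two adjacent vertices of degree three. Its density is
$$\sum_{k,q}n(k,q)\,k^2q^2=\text{const}+\frac{4\theta}{15}\,(2\cdot3^2-3\cdot6^2+12^2)^2.$$
The tenth moment is thus a strictly increasing affine function of $\theta$, and Theorem 2 gives the jump.

Finally, take $\phi=\psi=\sqrt n$ entrywise at $\theta=0$. Equations (15) hold on the support of $n$, where $Q=1$. They hold off the support because no star has exactly one slot there. ∎

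Above $\beta_c$, the saddle-point equations therefore have a solution that gives the wrong spectral density. The example also shows that the distribution of generalised degrees of all orders does not determine the density.

## 6. Conclusions

We have obtained the spectral density of ensembles in which an extensive number of triangles is imposed vertex by vertex and their arrangement is left free. Entropy of order $N\ln N$ forces extremal links, and hence capped cliques. Entropy of order $N$ selects the frequencies of these motifs. The density then follows from the consistency equations (12), which have a unique physical solution. The tree-like result of [4] is a special case, supplemented by the rule that the entropy must be globally maximal.

Two restrictions remain. We have taken finitely many types, which excludes unbounded degree distributions. We have also required $p\in\mathcal C$, so that almost all links can be extremal at once. The first homogeneous case in which this fails for all degrees is $t=5$, where a tight vertex needs neighbours with a different link. Lemmas 1 and 2 still bound the entropy there, but we have not determined the optimal motifs in general outside $\mathcal C$. Constraints on loops of length four and above are also left open.
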